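\documentclass[12pt]{article}

\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{\textbf{Volume products and the classification for a Monge--Amp\`ere obstacle problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Mooney, Sen, Tu and Xiong recently proved that, for $n\ge2$ and $0<q<n$, a convex solution of
\[
\det D^2v=v^q,\quad v\ge0,\quad\text{in }\R^n
\]
whose zero set is bounded becomes radial after an affine change of variables. We give a short proof of this theorem. It rests on a mean value inequality for the volume products of the sublevel sets, obtained by applying H\"older's inequality twice. The argument works directly with Alexandrov solutions. It needs neither strict convexity nor $C^1$ regularity of $v$, and no regularity of the free boundary.
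\end{abstract}

\section{Introduction}

Fix $n\ge2$ and $0<q<n$. Two functions related by a substitution
\[
v\longmapsto\abs{\det A}^{-2/(n-q)}\,v(Ax+x_0),\qquad A\in GL(n),\quad x_0\in\R^n,
\]
are called $q$-affinely equivalent. The substitutions with $A=\mu I$, $\mu>0$, and $x_0=0$ are called scalings. All equations are read in Alexandrov's sense: $\det D^2v=f(v)$ means that $\M_v(E):=\abs{\partial v(E)}$ equals $\int_Ef(v)\,\ud x$ for every Borel set $E$. Our aim is a short proof of the following result.

\begin{Theorem}[Jin--Mooney--Sen--Tu--Xiong \cite{JMSTX}]\label{thm:classification}
Let $v$ be a convex solution of
\begin{equation}\label{eq:entire}
\det D^2v=v^q,\qquad v\ge0,\qquad\text{in }\R^n
\end{equation}
whose coincidence set $K=\{v=0\}$ is bounded. Then $v$ is $q$-affinely equivalent to a radial solution. In particular, $K$ is the empty set, a point, or an ellipsoid. Within each of these three cases, any two radial solutions differ by a scaling.
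\end{Theorem}

The problem was posed by Jin--Tu--Xiong \cite{JTX}, who classified the solutions with unbounded $K$. Mooney--Sen \cite{MS} solved it in the plane, and \cite{JMSTX} in all dimensions. The proof in \cite{JMSTX} follows an affine invariant built from the derivative of the volume of the sublevel sets. To differentiate this invariant, it uses the second variation of volume, the absolute continuity of surface area measures \cite{Hug}, and the strict convexity and $C^1$ regularity of $v$. To pass to a blow-down limit, it uses Caffarelli's interior estimates \cite{Caf1,Caf2} and the free boundary theory of \cite{JTX}.

We follow an invariant that contains no derivatives. For a convex body $L\subset\R^n$, with polar body $L^\circ=\{y:x\cdot y\le1\text{ for all }x\in L\}$, put
\[
\mathcal R(L)=\max_{z\in\operatorname{int}L}\abs{(L-z)^\circ}^{-1/n},\qquad \lambda(L)=\frac{\mathcal R(L)}{\abs L^{1/n}}.
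\]
The maximum is attained at exactly one point, the Santal\'o point of $L$, and $\lambda(L)^{-n}$ is the volume product of $L$. The number $\lambda(L)$ is affine invariant and equals $\lambda_n:=\abs{B_1}^{-2/n}$ for ellipsoids. We have
\begin{equation}\label{eq:BS}
\lambda_n\le\lambda(L)\le n\lambda_n .
\end{equation}
The first inequality is the Blaschke--Santal\'o inequality \cite[Section~10.5]{Schneider}. The second follows from John's lemma, by which some affine image of $L$ lies between $\overline B_1$ and $\overline B_n$. The new ingredient of this paper is the following mean value inequality.

\begin{Theorem}\label{thm:mean}
Let $v$ be a convex function on an open convex set $\Omega\subset\R^n$, with minimum value $a$. Suppose that, for some $b\in(a,\infty]$, we have $v<b$ in $\Omega$, the sets $K_s=\{v\le s\}$ are compact for $s<b$, and
\[
\det D^2v=f(v)\quad\text{in }\Omega,
\]
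where $f$ is continuous and nondecreasing on $[a,b)$ and positive on $(a,b)$. Set
\[
W(s)=f(s)\,\M_v(K_s)^{1/n}\abs{K_s}^{1+1/n}.
\]
Then $W$ is continuous and strictly increasing, $W(a+)=0$, and
\begin{equation}\label{eq:mean}
\lambda(K_s)\ \ge\ \bar\lambda(s):=\frac1{W(s)}\int_a^s\lambda(K_t)\,\ud W(t)\qquad\text{for }a<s<b.
\end{equation}
Consequently, $\bar\lambda$ is nondecreasing. If equality holds in \eqref{eq:mean} at some $s$, then the sets $K_t$, $a<t\le s$, are concentric homothetic ellipsoids.
\end{Theorem}

To deduce Theorem~\ref{thm:classification}, we blow down along heights at which $\lambda(K_s)$ approaches its lower limit at infinity. Since $\lambda$ is continuous on convex bodies, uniform convergence of the rescaled solutions is enough. The limit function gives equality in \eqref{eq:mean}, so the lower limit is $\lambda_n$. The monotonicity of $\bar\lambda$ and \eqref{eq:BS} then force equality for $v$ itself.

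The plan of combining a monotone quantity, a sharp affine inequality and a blow-down comes from \cite{MS,JMSTX}, as does the use of the support functions of the sublevel sets. The barrier in Lemma~\ref{lem:volume} is that of \cite[Lemma~2.5]{JTX}. Sharp affine inequalities were applied to Monge--Amp\`ere equations by Brandolini--Nitsch--Trombetti \cite{BNT}; see \cite{Porricelli,YYJ} for recent uses of the volume product. A different monotonicity formula, which detects homogeneous optimal transport maps, is due to Collins--Tong \cite{CT}. Theorem~\ref{thm:mean} does not subsume the formula of \cite{JMSTX}, which allows non-monotone $f$, and we do not address the local asymptotics obtained there.

Besides \eqref{eq:BS}, John's lemma and the elementary theory of Alexandrov solutions \cite[Chapter~2]{Figalli}, we quote one result. This is the J\"orgens--Calabi--Pogorelov theorem \cite{Jorgens,Calabi,Pogorelov}: \emph{a convex Alexandrov solution of $\det D^2g=c>0$ in $\R^n$ is a quadratic polynomial}; see \cite[Section~4.3]{Figalli} or \cite{CL} for this formulation. We apply it only to a function that is homogeneous of degree two. In that case it amounts to the Blaschke--Deicke characterization of ellipsoids, which \cite{JMSTX} also uses.

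Section~\ref{sec:mean} proves Theorem~\ref{thm:mean}, and Section~\ref{sec:classification} proves Theorem~\ref{thm:classification}.

\section{Proof of the mean value inequality}\label{sec:mean}

In this section $v$ and $f$ are as in Theorem~\ref{thm:mean}. For $a<s<b$, write
\[
V(s)=\abs{K_s},\qquad M(s)=\M_v(K_s),\qquad R(s)=\mathcal R(K_s).
\]
If $x_0$ is a minimum point of $v$ and $a<s<t<b$, convexity gives
\[
K_s\subset\operatorname{int}K_t,\qquad K_t-x_0\subset\frac{t-a}{s-a}\,(K_s-x_0).
\]
Both $\mathcal R$ and $\abs{\,\cdot\,}^{1/n}$ are translation invariant, homogeneous of degree one, and monotone under inclusion. Hence $R$ and $V$ are nondecreasing and locally Lipschitz, and $V$ is strictly increasing. Also $\M_v(K_a)=0$, because $\partial v=\{0\}$ in the interior of $K_a$ and $\abs{\partial K_a}=0$. Thus
\begin{equation}\label{eq:M}
M(s)=\int_a^sfV'\,\ud t,
\end{equation}
and $W$ has the properties stated in Theorem~\ref{thm:mean}.

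Let $h(y,t)=\max_{x\in K_t}x\cdot y$. For $y\ne0$, this is a concave, strictly increasing function of $t$. Its right derivative $w(y,t)$ is homogeneous of degree one in $y$ and does not depend on the choice of origin. By concavity, $w$ lies between two positive constants on $\Sn\times I$ for every compact $I\subset(a,b)$.

A vector $y$ belongs to $D_s:=\partial v(K_s)$ exactly when $x\cdot y-v(x)$ attains its supremum in $K_s$. This happens exactly when the concave function $t\mapsto h(y,t)-t$ attains its supremum in $[a,s]$. Therefore
\begin{equation}\label{eq:D}
D_s=\{y:w(y,s)\le1\}.
\end{equation}
For a positive function $k$ on $\Sn$, set
\[
[k]=\Bigl(\frac1n\int_{\Sn}k^{-n}\,\ud\theta\Bigr)^{-1/n}.
\]
Integration in polar coordinates gives
\begin{equation}\label{eq:brackets}
[w(\cdot,s)]=M(s)^{-1/n},\qquad [h(\cdot,s)]=\abs{K_s^\circ}^{-1/n}\quad\text{if }0\in\operatorname{int}K_s.
\end{equation}

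Almost every $y\in\partial v(\Omega)$ is a subgradient at just one point $X(y)$, the gradient at $y$ of the Legendre transform of $v$. The equation says that $X$ pushes $\ud y$ forward to $f(v)\,\ud x$. Since $v$ is differentiable almost everywhere, $y=Dv(X(y))$ for almost every $y$. Writing $t_y=v(X(y))$, we have, for almost every $y\in\partial v(\Omega)$,
\begin{equation}\label{eq:X}
t_y>a,\qquad X(y)\cdot y=h(y,t_y),\qquad y\in D_t\iff t\ge t_y .
\end{equation}

We begin with an identity of Pohozaev type.

\begin{Lemma}\label{lem:identity}
For $a<s<b$ and any choice of origin,
\[
\frac1n\int_{\Sn}h(\theta,s)\,w(\theta,s)^{-n-1}\,\ud\theta=\int_a^s\bigl(M+(n+1)fV\bigr)\,\ud t .
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:X}, $h(y,s)=X(y)\cdot y+\int_{t_y}^sw(y,t)\,\ud t$ for almost every $y\in D_s$. Integrating over $D_s$ gives
\[
\int_{D_s}h(y,s)\,\ud y=\int_{K_s}(x\cdot Dv)f(v)\,\ud x+\int_a^s\int_{D_t}w(y,t)\,\ud y\,\ud t .
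\]
By \eqref{eq:D}, the left side is $\frac1{n+1}\int_{\Sn}hw^{-n-1}\,\ud\theta$, and the inner integral over $D_t$ is $\frac n{n+1}M(t)$. The function $G(x)=\int_{v(x)}^sf\,\ud t$ is Lipschitz on $K_s$ and vanishes on $\partial K_s$, so
\[
\int_{K_s}(x\cdot Dv)f(v)\,\ud x=-\int_{K_s}x\cdot DG\,\ud x=n\int_{K_s}G\,\ud x=n\int_a^sfV\,\ud t .
\]
Multiplying by $(n+1)/n$ gives the identity.
\end{proof}

Let $k,l$ be measurable functions on $\Sn$ lying between two positive constants. H\"older's inequality, applied to $l^{-n}=(kl^{-n-1})^{n/(n+1)}(k^{-n})^{1/(n+1)}$, gives
\begin{equation}\label{eq:holder}
\frac1n\int_{\Sn}k\,l^{-n-1}\,\ud\theta\ \ge\ [k]\,[l]^{-n-1},
\end{equation}
with equality only if $k/l$ is constant almost everywhere. This is a dual Minkowski inequality in the sense of Lutwak \cite{Lutwak}. We use it once for the pair $(h,w)$ and once for the pair $(w,h)$.

\begin{Lemma}\label{lem:two}
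For $a<s_1<s<b$,
\begin{align}
M(s)^{1+1/n}R(s)&\le\int_a^s\bigl(M+(n+1)fV\bigr)\,\ud t,\label{eq:first}\\
R(s)-R(s_1)&\ge\int_{s_1}^sM^{-1/n}\,\ud t.\label{eq:second}
\end{align}
If equality holds in \eqref{eq:second}, then each $K_t$, $s_1\le t\le s$, is a dilate of $K_s$ about the Santal\'o point of $K_s$.
\end{Lemma}

\begin{proof}
Place the origin at the Santal\'o point of $K_s$, so that $[h(\cdot,s)]=R(s)$. Then \eqref{eq:first} follows from Lemma~\ref{lem:identity}, \eqref{eq:brackets}, and \eqref{eq:holder} with $(k,l)=(h,w)$.

Next place the origin at the Santal\'o point of $K_{s_1}$. The function $\Phi(t)=[h(\cdot,t)]$ is Lipschitz on $[s_1,s]$, with $\Phi(s_1)=R(s_1)$ and $\Phi(s)\le R(s)$. By \eqref{eq:holder} with $(k,l)=(w,h)$, its right derivative satisfies
\[
\Phi'(t)=[h]^{n+1}\,\frac1n\int_{\Sn}w\,h^{-n-1}\,\ud\theta\ \ge\ [w]=M(t)^{-1/n}.
\]
Integration gives \eqref{eq:second}.

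If equality holds, then $\Phi(s)=R(s)$, so the origin is also the Santal\'o point of $K_s$. Moreover, $\partial_t\log h=w/h$ agrees almost everywhere with a function of $t$ alone. Integrating in $t$ and using the continuity of $h$, we find that $h(\theta,t)/h(\theta,s)$ does not depend on $\theta$.
\end{proof}

The next lemma is a form of the Blaschke--Deicke theorem. Its reduction to the equation $\det D^2g=c$ is classical; compare \cite{DM}.

\begin{Lemma}\label{lem:ellipsoid}
Suppose that $K_t=r(t)L$ for $a<t\le s$, where $r>0$ and $L$ is a convex body with $0\in\operatorname{int}L$. Then $L$ is an ellipsoid centered at the origin.
\end{Lemma}

\begin{proof}
Let $\|\cdot\|_L$ be the gauge of $L$ and $h_L$ its support function. For almost every $y$, the point $\xi(y)=Dh_L(y)\in\partial L$ is the only maximizer of $x\cdot y$ on $L$. To a Borel cone $\Gamma\subset\R^n\setminus\{0\}$ we associate the cone $\Gamma^*=\{y:\xi(y)\in\Gamma\}$.

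Fix $t\in(a,s)$. By \eqref{eq:X}, $X(y)=r(t_y)\xi(y)$ for almost every $y\in D_t$. Hence
\[
\int_{K_t\cap\Gamma}f(v)\,\ud x=\abs{D_t\cap\Gamma^*}.
\]
On $K_t$, the function $v$ depends only on $\|x\|_L$. By \eqref{eq:D}, $D_t$ is a dilate of $L^\circ$. Dividing by $M(t)$, we obtain
\begin{equation}\label{eq:cones}
\frac{\abs{L\cap\Gamma}}{\abs L}=\frac{\abs{L^\circ\cap\Gamma^*}}{\abs{L^\circ}}.
\end{equation}

Now let $g=\frac12\|\cdot\|_L^2$. Its Legendre transform is $\frac12h_L^2$, with gradient $h_L\xi$. So for every $\rho>0$, the set $\partial g(\rho L\cap\Gamma)$ agrees with $\rho L^\circ\cap\Gamma^*$ up to a null set. By \eqref{eq:cones}, the measures $\M_g$ and $c\,\ud x$, where $c=\abs{L^\circ}/\abs L$, agree on all the sets $\rho L\cap\Gamma$. This family is closed under intersections and generates the Borel sets of $\R^n\setminus\{0\}$. Since also $\partial g(0)=\{0\}$, we have $\det D^2g=c$ in $\R^n$. By the J\"orgens--Calabi--Pogorelov theorem, $g$ is a quadratic polynomial. Being homogeneous and positive away from the origin, it is a positive definite quadratic form.
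\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mean}}]
By \eqref{eq:second}, $M^{1/n}R'\ge1$ almost everywhere. Inserting this in \eqref{eq:first} gives
\begin{equation}\label{eq:chain}
\begin{aligned}
M(s)^{1+1/n}R(s)&\le\int_a^s\bigl(M+(n+1)fV\bigr)\,\ud t\\
&\le\int_a^s\bigl(M+(n+1)fV\bigr)M^{1/n}R'\,\ud t.
\end{aligned}
\end{equation}
On the other hand, by \eqref{eq:M},
\[
M(s)^{1+1/n}R(s)=\int_a^s\Bigl(MR'+\frac{n+1}n\,fV'R\Bigr)M^{1/n}\,\ud t .
\]
All these integrals converge, because $R'$ and $V'$ are integrable on $(a,s)$ and the other factors are bounded. Subtract, divide by $n+1$, and write $\lambda(t)=\lambda(K_t)=R(t)V(t)^{-1/n}$. This yields
\[
0\le\int_a^sfM^{1/n}\Bigl(VR'-\frac1nV'R\Bigr)\ud t=\int_a^sW\lambda'\,\ud t=W(s)\lambda(s)-\int_a^s\lambda\,\ud W.
\]
There is no boundary term at $a$, since $W(a+)=0$ and $\lambda$ is bounded. This proves \eqref{eq:mean}. Taking $W$ as the independent variable, we get $\ud\bar\lambda/\ud W=(\lambda-\bar\lambda)/W\ge0$.

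If equality holds in \eqref{eq:mean} at $s$, then it holds throughout \eqref{eq:chain}, so $R'=M^{-1/n}$ almost everywhere in $(a,s)$. Thus \eqref{eq:second} is an equality for every $s_1\in(a,s)$. By Lemma~\ref{lem:two}, all the $K_t$ with $a<t\le s$ are dilates of $K_s$ about its Santal\'o point. By Lemma~\ref{lem:ellipsoid}, they are ellipsoids centered at that point.
\end{proof}

\section{Classification of entire solutions}\label{sec:classification}

From now on, $v$ is as in Theorem~\ref{thm:classification} and $K_s=\{v\le s\}$. Set $\beta=2n/(n-q)>2$. Direct computation shows that $c_*\abs x^\beta$ solves \eqref{eq:entire} when $c_*^{\,q-n}=\beta^n(\beta-1)$.

\subsection{A volume bound and the blow-down}

\begin{Lemma}\label{lem:volume}
There is $C=C(n,q)$ such that $\abs{K_s}\le C\bigl(\abs K+s^{(n-q)/2}\bigr)$ for all $s>\inf v$. In particular, the sets $K_s$ are compact and $v$ attains its minimum.
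\end{Lemma}

\begin{proof}
Let $E=x_0+\rho A\overline B_1$, with $\det A=1$, be an ellipsoid in $K_s$. We claim that $x_0\in K$ if $c_*\rho^\beta>s$. Indeed, $\psi(x)=c_*\abs{A^{-1}(x-x_0)}^\beta$ solves \eqref{eq:entire} and exceeds $v$ on $\partial E$. So $O=\{x\in E:v>\psi\}$ is open, and $v=\psi$ on $\partial O$. Lowering a supporting plane of $v$ at a point of $O$ until it supports $\psi$ shows that $\partial v(O)\subset\partial\psi(O)$. Hence $\int_Ov^q\le\int_O\psi^q$, which forces $O=\emptyset$. Thus $v(x_0)\le\psi(x_0)=0$.

Now let $E\subset K_s$ be any ellipsoid, written as above, and let $E'=x_0+\frac\rho2A\overline B_1$. Each point of $E'$ is the center of a translate of $E'$ contained in $E$. By the claim, either $c_*(\rho/2)^\beta\le s$ or $E'\subset K$. In both cases $\abs E\le C(\abs K+s^{(n-q)/2})$. The bound for $\abs{K_s}$ follows by applying John's lemma to $K_s\cap\overline B_N$ and letting $N\to\infty$. Finally, a convex set with nonempty interior and finite volume is bounded.
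\end{proof}

Theorem~\ref{thm:mean} therefore applies to $v$, with $a=\min v$, $b=\infty$ and $f(t)=t^q$.

\begin{Proposition}\label{prop:blowdown}
We have $\liminf_{s\to\infty}\lambda(K_s)=\lambda_n$.
\end{Proposition}

\begin{proof}
Call the lower limit $\ell$, and choose $s_j\to\infty$ with $\lambda(K_{s_j})\to\ell$. By John's lemma there are affine maps $T_j$ with $\overline B_1\subset T_j^{-1}K_{2s_j}\subset\overline B_n$. The functions $v_j=s_j^{-1}v\circ T_j$ satisfy
\[
\det D^2v_j=c_jv_j^q,\qquad c_j=(\det T_j)^2s_j^{q-n},
\]
and the $c_j$ are bounded by Lemma~\ref{lem:volume}. Alexandrov's maximum principle in $\Omega_j=\{v_j<2\}\subset B_n$ gives
\begin{equation}\label{eq:alexandrov}
\bigl(2-v_j(x)\bigr)^n\le C_n\operatorname{dist}(x,\partial\Omega_j)\,\M_{v_j}(\Omega_j)\le Cc_j\operatorname{dist}(x,\partial\Omega_j).
\end{equation}
Together with convexity, this shows that the functions $\min\{v_j,2\}$ are uniformly H\"older continuous on $\R^n$, with exponent $1/n$. They equal $2$ outside $B_n$. Along a subsequence they converge uniformly to a function $u$, and $c_j\to c$. Since $\min v_j=a/s_j\to0$, we have $\min u=0$, and \eqref{eq:alexandrov} gives $c>0$.

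The set $\Omega=\{u<2\}$ is open and convex, $u$ is convex on it, and $\{u\le t\}$ is compact for $t<2$. Monge--Amp\`ere measures converge weakly under locally uniform convergence of convex functions, so $\det D^2u=cu^q$ in $\Omega$. Thus Theorem~\ref{thm:mean} applies to $u$.

Fix $t\in(0,2)$. For small $\varepsilon>0$ and all large $j$,
\[
\{u\le t-\varepsilon\}\subset T_j^{-1}K_{ts_j}\subset\{u\le t+\varepsilon\}.
\]
Volume and $\mathcal R$ are monotone under inclusion and vary continuously along the sublevel sets of $u$. By affine invariance,
\[
\lambda(\{u\le t\})=\lim_{j\to\infty}\lambda(K_{ts_j})\ge\ell,\qquad\text{with equality for }t=1.
\]
So $\lambda(\{u\le1\})$ is at most any average of the values $\lambda(\{u\le t\})$, $0<t<1$. Hence $u$ gives equality in \eqref{eq:mean} at $s=1$. It follows that $\{u\le1\}$ is an ellipsoid, and $\ell=\lambda_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classification}}

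\begin{proof}[\textbf{Proof of Theorem~\ref{thm:classification}}]
By \eqref{eq:BS}, Theorem~\ref{thm:mean} and Proposition~\ref{prop:blowdown}, for every $s>a$,
\[
\lambda_n\le\bar\lambda(s)\le\lim_{t\to\infty}\bar\lambda(t)\le\liminf_{t\to\infty}\lambda(K_t)=\lambda_n .
\]
Thus $\bar\lambda$ is constant, and $\lambda(K_s)-\bar\lambda(s)=W\,\ud\bar\lambda/\ud W=0$ for every $s>a$. By the equality case of Theorem~\ref{thm:mean}, the sets $K_s$, $s>a$, are concentric homothetic ellipsoids. Therefore
\[
v(x)=\phi(\abs{A(x-z)}),\qquad\det A=1,
\]
where $\phi(\abs x)$ is a radial solution of \eqref{eq:entire}. The zero set of $\phi$ is empty, $\{0\}$, or an interval $[0,r_0]$ with $r_0>0$. Accordingly, $K$ is empty, a point, or an ellipsoid.

It remains to prove uniqueness. The subgradient image of $\overline B_r$ under $\phi(\abs x)$ is the closed ball of radius $\phi'(r+)$. So $\phi$ is $C^1$ and
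\begin{equation}\label{eq:radial}
\phi'(r)^n=n\int_0^r\rho^{n-1}\phi(\rho)^q\,\ud\rho .
\end{equation}
Let $\phi$ and $\psi$ be two profiles belonging to the same case. After a scaling, they have the same value at $0$ and the same zero set. Let $r_0$ be their largest zero, or $0$ if they have none. For $0<\varepsilon<1$, put
\[
\psi_\varepsilon(r)=(1-\varepsilon)\,\psi\bigl((r-\varepsilon)_+\bigr).
\]
Since $(1-\varepsilon)^n\le(1-\varepsilon)^q$, the identity \eqref{eq:radial} for $\psi$ gives
\begin{equation}\label{eq:sub}
\psi_\varepsilon'(r)^n\le n\int_0^r\rho^{n-1}\psi_\varepsilon(\rho)^q\,\ud\rho .
\end{equation}
In each of the three cases, $\psi_\varepsilon\le\phi$ on $[0,r_0+\varepsilon]$, with strict inequality at the right endpoint. As long as $\psi_\varepsilon\le\phi$ on $[0,r]$, \eqref{eq:radial} and \eqref{eq:sub} give $\psi_\varepsilon'\le\phi'$ there. So the gap $\phi-\psi_\varepsilon$ is nondecreasing and can never close, and $\psi_\varepsilon\le\phi$ everywhere. Letting $\varepsilon\to0$ gives $\psi\le\phi$. Exchanging the two profiles gives $\psi=\phi$.
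\end{proof}

\noindent\textbf{AI declaration.} This paper, including its proofs, was written by an AI system.

\end{document}
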